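\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\pf}[1][Proof]{\noindent\textbf{#1: }}
\newcommand{\qed}{\hfill$\square$\par\medskip}
\newcommand{\step}[2]{\par\medskip\noindent\textbf{Step #1: }\emph{#2}\par\medskip\noindent}

\begin{document}
\title{Vortices on complete surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all vortices of finite energy on an arbitrary complete open Riemann surface. We also show that topological Chern-Simons vortices on the plane are not determined by their zeros.
\end{abstract}
\tableofcontents

\section{Introduction}

Let $\Sigma$ be a connected Riemann surface without boundary, endowed with a smooth conformal metric. A unitary connection $\nabla_A=d-iA$ and a section $v$ of a Hermitian line bundle over $\Sigma$ have Yang-Mills-Higgs energy
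$$E(A,v)=\int_\Sigma\Big(|F_A|^2+|\nabla_Av|^2+\frac14(1-|v|^2)^2\Big).$$
The pair is called a vortex if
\begin{equation}\label{vortex}
\bar\partial_Av=0,\qquad *F_A=\frac12(1-|v|^2),
\end{equation}
and $\frac1{2\pi}\int_\Sigma F_A$ is its vortex number. We write $\mathfrak V$ for the set of gauge equivalence classes of vortices of finite energy with $v\not\equiv0$.

On the plane, Jaffe and Taubes \cite{JT} identified the vortices of vortex number $N$ with the symmetric product $S^N\mathbb C$ by means of the zeros of $v$. On a closed surface one obtains $S^N\Sigma$ provided that $4\pi N<\vol(\Sigma)$, by Bradlow \cite{Br} and Garc\'ia-Prada \cite{GP}. The main theorem of Frauenfelder's paper \cite{Fr} gives $S^N\mathcal Z$ for the flat cylinder $\mathcal Z$. Venugopalan \cite{Ve} extended this to surfaces with finitely many cylindrical ends and to more general targets, building on \cite{VW}, see also \cite{CWW}. The hyperbolic plane goes back to Witten \cite{Wi}. On punctured surfaces of finite area the vortex number need not be an integer. Biquard and Garc\'ia-Prada \cite{BG} and Baptista and Biswas \cite{BB} constructed vortices with prescribed parabolic weights, and Nagy and Oliveira \cite{NO} obtained existence theorems on certain complete surfaces of finite topological type.

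These works concern surfaces of finite type and impose conditions on the ends. In this article $\Sigma$ is \emph{any} open surface with a complete metric. We assume nothing about its topology, curvature, injectivity radius or area, and nothing about the vortex except finite energy.

The answer is expressed in terms of a linear equation. Fix a smooth function $q\not\equiv0$ of compact support with $0\le q\le1$. The operator $P=-\Delta+q$ has a minimal positive Green function $G$. A \emph{potential} is a locally integrable function of the form $G\mu=\int G(\cdot,y)\,d\mu(y)$ with a measure $\mu\geq0$ on $\Sigma$. The \emph{mass} of a function $h\geq0$ with $Ph\geq0$ is
$$m(h)=\sup\{\mu(\Sigma):G\mu\le h\}.$$
We introduce the convex cone
$$\mathcal C=\big\{h\geq0:\ Ph=0,\ \ m(h)<\infty,\ \ \vol\{h>p\}<\infty\text{ for some potential }p\big\}.$$

\medskip\noindent\textbf{Theorem A} \emph{Let $\Sigma$ be a complete open surface. For every $[A,v]\in\mathfrak V$ the zero divisor $D$ of $v$ is finite, and there is a unique $h\in\mathcal C$ such that $\big|\log|v|^2+4\pi h\big|$ is bounded by a potential. The map $[A,v]\mapsto(D,h)$ is a bijection}
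$$\mathfrak V\cong\bigsqcup_{N\geq0}S^N\Sigma\times\big\{h\in\mathcal C:\ 4\pi(N+m(h))<\vol(\Sigma)\big\},$$
\emph{and $E(A,v)=2\pi(N+m(h))$.}
\medskip

Nonzero elements of $\mathcal C$ have positive mass. Hence the vortices with $N$ zeros and energy $2\pi N$ form a copy of $S^N\Sigma$ on every complete open surface with $4\pi N<\vol(\Sigma)$. The zeros classify all vortices of finite energy if and only if $\mathcal C=\{0\}$.

A lower bound on the curvature allows us to compute $\mathcal C$. We call an end of $\Sigma$ a \emph{cusp} if it has a neighbourhood of finite area, and we denote the set of cusps by $\mathcal E$.

\medskip\noindent\textbf{Theorem B} \emph{Let $\Sigma$ be a complete open surface of any topological type whose Gauss curvature is bounded from below. Then}
$$\mathfrak V\cong\bigsqcup_{N\geq0}S^N\Sigma\times\Big\{\alpha\in[0,\infty)^{\mathcal E}:\ 4\pi\Big(N+\sum_{\xi\in\mathcal E}\alpha_\xi\Big)<\vol(\Sigma)\Big\}.$$
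\emph{Here $\alpha_\xi$ is the order of vanishing of $v$ at $\xi$, in the sense of (\ref{order}), and the vortex number is $N+\sum\alpha_\xi$. In particular, if there is no cusp, the vortex number is an integer and the moduli space of $N$-vortices is $S^N\Sigma$.}
\medskip

The curvature bound cannot be omitted. We give a complete metric on the cylinder for which both ends have infinite area and yet $\mathcal C\neq\{0\}$.

A different extension is proposed in \cite[Section 3.2]{Fr}. Warping the metric on the loop space turns (\ref{vortex}) into the Chern-Simons vortex equations of \cite{HKP,JW},
\begin{equation}\label{cs}
\bar\partial_Av=0,\qquad *F_A=\frac12|v|^2(1-|v|^2).
\end{equation}
A solution is called topological if $|v|\to1$ at infinity. On the plane such solutions exist for every finite divisor \cite{Wa,SY}. They are unique if all zeros coincide \cite{CHMY}, and, for a fixed divisor, if the coupling constant is very small or very large \cite{Ch}. As far as we know, uniqueness in general has remained open, see \cite{Du,HL}. We show that it is false.

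\medskip\noindent\textbf{Theorem C} \emph{(i) Suppose that $N\geq540$ points lie in a disc of radius $N/10$ in the plane and have mutual distances greater than $22$. Then they are the zero divisor of at least two gauge inequivalent topological solutions of (\ref{cs}). The same holds for these points on every flat cylinder of sufficiently large circumference.}

\emph{(ii) On a given flat cylinder and for $N$ sufficiently large, no topological solution of (\ref{cs}) has a zero of order $N$ as its only zero.}
\medskip

A square lattice of mesh $23$ provides configurations as in (i) for every $N\geq27000$.

The idea behind Theorem A is that a vortex may have charge at infinity as well as at its zeros. This charge is recorded by $h$. It can only enter through a region of finite area, since a region where $|v|$ is small costs energy proportional to its area. Describing solutions of a semilinear equation by a harmonic trace is familiar from the work of Dynkin and Kuznetsov and of Marcus and V\'eron, see \cite{Dy,MV}, and $m$ is Meyer's energy functional from potential theory \cite{DM}. Our task is to find out which traces correspond to finite energy.

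In Section~\ref{secA} we prove Theorem A, using some linear potential theory which is collected in the Appendix. Section~\ref{secB} contains the proof of Theorem B. The example on the cylinder and the proof of Theorem C are in Section~\ref{further}.

\section{Proof of Theorem A}\label{secA}

\subsection{The scalar equation}

We use $\Delta=\mathrm{div}\,\mathrm{grad}$ and identify functions with measures by means of the area form. Differential inequalities hold in the sense of distributions, and inequalities between functions hold almost everywhere. The labels (P1)--(P4) refer to the Appendix. We abbreviate $g=Gq$, so that $0<g\le1$.

If $(A,v)$ is a vortex with $v\not\equiv0$, the zeros of $v$ form a locally finite effective divisor $D$, which we regard as a measure. With $\psi(t)=1-e^{-t}$ the function $u=-\log|v|^2$ solves
\begin{equation}\label{scalar}
-\Delta u+\psi(u)=4\pi D.
\end{equation}
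Conversely, let $u\geq0$ solve (\ref{scalar}). By elliptic regularity there is a smooth Hermitian metric on $\mathcal O(D)$ for which the canonical section has squared norm $e^{-u}$. This section and the Chern connection form a vortex. Two vortices with the same $u$ are related by the gauge transformation $v'/v$. So it suffices to study (\ref{scalar}), as in \cite{JT}.

Put $\rho=\psi(u)=1-|v|^2$. The energy density $\varepsilon$ is given by
$$2\varepsilon=e^{-u}|\nabla u|^2+\rho^2.$$
For $n\geq1$ the functions $\rho_n=n(1-e^{-u/n})$ satisfy
\begin{equation}\label{rhon}
-\Delta\rho_n+e^{-u/n}\rho=\frac1ne^{-u/n}|\nabla u|^2.
\end{equation}
No Dirac measures appear here, because $|\nabla\rho_n|=O(r^{2/n-1})$ at distance $r$ from a zero. For $n=1$ this reads
\begin{equation}\label{rho}
-\Delta\rho+\rho=2\varepsilon.
\end{equation}

\begin{lemma}\label{flux}
Let $u$ be a solution of (\ref{scalar}) of finite energy $E$. Then $u\geq0$, $\rho\le G(2\varepsilon)$ and $\int\rho\le2E$. With $J(t)=\int_{\{u>t\}}\rho$ we have for every Borel function $\beta\geq0$
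\begin{equation}\label{level}
\int_\Sigma\beta(u)|\nabla u|^2=\int_0^\infty\beta(t)\big(2E-J(t)\big)\,dt.
\end{equation}
\end{lemma}
\pf We know that $\rho\in L^2$. By (\ref{rho}) and (P3) its negative part satisfies $P\rho_-\le(q-1)\rho_-\le0$, so it vanishes by Lemma~\ref{yau}. Thus $u\geq0$. Now (\ref{rho}) gives $P\rho\le2\varepsilon$, and the same argument shows that $(\rho-G(2\varepsilon))_+=0$.

Let $\theta\in C_c^\infty(0,\infty)$. The support of $\theta(u)$ avoids $D$ and has finite area, and $|\nabla u|$ is square integrable on it. We test (\ref{scalar}) with $\chi_R\theta(u)$, where $\chi_R$ are the cutoff functions of Lemma~\ref{yau}, and let $R\to\infty$. This yields
$$0=\int_\Sigma\theta'(u)|\nabla u|^2+\int_\Sigma\theta(u)\rho
=\int_\Sigma\theta'(u)|\nabla u|^2+\int_0^\infty\theta'(t)J(t)\,dt.$$
Hence the measure $u_*(|\nabla u|^2)+J\,dt$ on $(0,\infty)$ equals $\kappa\,dt$ for a constant $\kappa$. Note that $\nabla u=0$ on $\{u=0\}$. Integrating $e^{-t}$ we find $\kappa=\int e^{-u}|\nabla u|^2+\int\rho^2=2E$, which proves (\ref{level}). It follows that $J\le2E$, and $t\to0$ gives $\int\rho\le2E$. \qed

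\subsection{The trace at infinity}

\begin{prop}\label{trace}
Let $u$ be a solution of (\ref{scalar}) of finite energy $E$. Then $D$ has finite degree $N$, and there is $h\in\mathcal C$ such that
\begin{equation}\label{rep}
u+G\rho=4\pi h+4\pi GD+G(qu).
\end{equation}
Moreover, $2E=4\pi(N+m(h))<\vol(\Sigma)$.
\end{prop}
\pf By Lemma~\ref{flux} and (P4), $G\rho$ is a potential. The function $\sigma=u+G\rho\geq0$ satisfies $P\sigma=4\pi D+qu$. So (P1) gives (\ref{rep}) with some $h\geq0$ solving $Ph=0$, and by Lemma~\ref{mass}
\begin{equation}\label{m1}
m(\sigma)=4\pi\big(\deg D+m(h)\big)+\int qu.
\end{equation}

\step{1}{$m(\sigma)=2E+\int qu$.}
The functions $\sigma_n=\rho_n+G(e^{-u/n}\rho)$ increase to $\sigma$, and by (\ref{rhon})
\begin{equation}\label{sigman}
P\sigma_n=\frac1ne^{-u/n}|\nabla u|^2+q\rho_n\geq0.
\end{equation}
Since $\rho_n\le n\rho\le nG(2\varepsilon)$, each $\sigma_n$ is a potential by (P2). Its mass is therefore the integral of (\ref{sigman}), which by (\ref{level}) is
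$$m(\sigma_n)=\int_0^\infty e^{-t}\big(2E-J(nt)\big)\,dt+\int q\rho_n.$$
The function $J$ is bounded and tends to zero at infinity. Step 1 follows, because $m$ commutes with increasing limits.

\step{2}{Proof of the proposition.}
Step 1 and (\ref{m1}) show that $N$ and $m(h)$ are finite and that $2E=4\pi(N+m(h))$. The set $\{u>1\}$ has finite area. On its complement $u\le2\rho$, and hence $4\pi h\le\sigma\le G(4\varepsilon+\rho)$. Thus $h\in\mathcal C$.

If $\vol(\Sigma)$ is finite, Lemma~\ref{mass}\,(iii) gives $m(\sigma)=\int q\sigma=\int qu+\int\rho$. So in this case $2E=\int\rho<\vol(\Sigma)$. \qed

By (\ref{rep}) the function $|u-4\pi h|$ is bounded by a potential. By (P2) no other solution of $Ph=0$ has this property. We call $h$ the \emph{trace} of $u$.

\subsection{The map of Jaffe and Taubes}

We now show that $u\mapsto(D,h)$ is injective and has the image stated in Theorem A.

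\begin{prop}\label{unique}
Let $u,u'\geq0$ solve (\ref{scalar}) for the same divisor. If $|u-u'|$ is bounded by a potential, then $u=u'$.
\end{prop}
\pf The function $w=u-u'$ is smooth. Since $\psi$ is increasing, (P3) gives
\begin{equation}\label{kato}
\Delta w_+\geq\big(\psi(u)-\psi(u')\big)_+\geq0.
\end{equation}
In particular $Pw_+\le qw_+$. Let $M$ be the maximum of $w_+$ on the support of $q$. By (P2) we get $w_+\le G(qw_+)\le Mg\le M$. So the subharmonic function $w_+$ attains its maximum and is constant. Now (\ref{kato}) forces $u\le u'$, and the reverse inequality holds by symmetry. \qed

\begin{prop}\label{exist}
Let $D\in S^N\Sigma$ and $h\in\mathcal C$ satisfy $4\pi(N+m(h))<\vol(\Sigma)$. Then (\ref{scalar}) has a solution of finite energy with trace $h$.
\end{prop}
\pf Exhaust $\Sigma$ by relatively compact smooth domains $\Sigma_j$ which contain the supports of $q$ and $D$. Let $G_j$ be the Dirichlet Green function of $P$ on $\Sigma_j$. The functions $g_j=G_jq$ increase to $g$.

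Since $t\mapsto\psi(t_+)$ is bounded, Schauder's fixed point theorem provides a solution of
$$-\Delta u_j+\psi\big((u_j)_+\big)=4\pi D\ \text{ in }\Sigma_j,\qquad u_j=4\pi h\ \text{ on }\partial\Sigma_j.$$
It is nonnegative by the maximum principle. Applying $P$ and comparing boundary values we obtain
\begin{equation}\label{repj}
u_j+G_j\psi(u_j)=4\pi h+4\pi G_jD+G_j(qu_j).
\end{equation}

\step{1}{A subsequence converges to a solution $u\geq0$ of (\ref{scalar}).}
Multiply (\ref{repj}) by $q$ and integrate. The symmetry of $G_j$ and Lemma~\ref{mass}\,(iii) give
\begin{equation}\label{bradlow}
\int(1-g_j)qu_j+\int_{\Sigma_j}g_j\psi(u_j)\le4\pi\big(m(h)+N\big).
\end{equation}
Recall that $0\le\psi(u_j)\le1$. So on a fixed $\Sigma_i$ the function $u_j$ is the sum of a nonnegative harmonic function, a fixed nonnegative function with logarithmic poles at $D$, and a function which is bounded in $W^{2,3}$ independently of $j$. By Harnack's inequality a subsequence either converges to a solution $u$, with $u_j-u\to0$ locally uniformly, or tends to $+\infty$ locally uniformly.

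In the second case (\ref{bradlow}) forces $g=1$ on $\{q>0\}$. As $1-g\geq0$ and $P(1-g)=0$, this means that $g\equiv1$. Fatou's lemma applied to (\ref{bradlow}) then gives $\vol(\Sigma)\le4\pi(N+m(h))$, contrary to the assumption.

\step{2}{The energy of $u$ is finite.}
Put $\rho=\psi(u)$. By Fatou's lemma and (\ref{repj}),
\begin{equation}\label{upper}
\sigma:=u+G\rho\le4\pi h+4\pi GD+G(qu).
\end{equation}
The right hand side has finite mass, so $m(\sigma)<\infty$. From $G\rho\le\sigma$ we get $\int\rho^2\le\int\rho\le m(\sigma)$. By (\ref{sigman}) with $n=1$ and (P1) we also have
$$G\big(e^{-u}|\nabla u|^2\big)\le\rho+G(e^{-u}\rho)\le\sigma.$$
Hence $\int e^{-u}|\nabla u|^2\le m(\sigma)$ as well.

\step{3}{The trace of $u$ is $h$.}
In view of (\ref{upper}) it remains to bound $4\pi h-u$ from above by a potential. Choose a potential $p$ such that $\Omega=\{h>p\}$ has finite area, and consider $w=4\pi(h-p)-u_j$ on $\Sigma_j$. We have $Pw\le\psi(u_j)\le1$ and $\{w>0\}\subset\Omega$. Thus $Pw_+\le1_\Omega$ by (P3). Moreover, $w_+\le G_j\psi(u_j)$ by (\ref{repj}). So (P2), applied on $\Sigma_j$, yields $w_+\le G_j1_\Omega\le G1_\Omega$. In the limit
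$$4\pi h-u\le4\pi p+G1_\Omega,$$
and the right hand side is a potential by (P4). \qed

\pf[Proof of Theorem A] The map is well defined and the energy formula holds by Proposition~\ref{trace}. It is injective by Proposition~\ref{unique} and surjective by Proposition~\ref{exist}. \qed

\begin{rem}\label{number}\rm
Let $R$ be the minimal positive Green operator of $1-\Delta$. By (\ref{rho}) the function $\rho-R(2\varepsilon)$ is a nonnegative $L^2$ solution of $\Delta f=f$. It vanishes by Lemma~\ref{yau}, whence
$$\int_\Sigma F_A=\frac12\int_\Sigma\rho=\int_\Sigma\varepsilon\cdot R1.$$
If $\Sigma$ is stochastically complete, then $R1\equiv1$. By a theorem of Yau this is the case if the curvature is bounded from below, see \cite{Gr}. The vortex number is then $N+m(h)$. On all other surfaces $R1<1$ everywhere, so the vortex number is strictly smaller than $N+m(h)$ whenever $E>0$.
\end{rem}

\begin{rem}\rm
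Give $\mathfrak V$ the topology of $C^\infty_{loc}$-convergence of $|v|^2$. Then the vortices with $N$ zeros and trace zero are homeomorphic to $S^N\Sigma$. Indeed, let $D_j\to D$. The argument of Step 1 above applies to the corresponding solutions, with (\ref{rep}) in place of (\ref{repj}). Every limit satisfies $0\le u\le4\pi GD+G(qu)$, so Proposition~\ref{unique} identifies it with the solution for $(D,0)$. Elliptic regularity gives smooth convergence of $e^{-u_j}$. Conversely, integrating (\ref{scalar}) over small discs shows that $D$ depends continuously on $|v|^2$.
\end{rem}

\section{Proof of Theorem B}\label{secB}

In this section the Gauss curvature $K$ is bounded from below.

\subsection{Ends of finite area}

By Huber's theorem \cite{Hu}, a complete surface with $\int K_-<\infty$ is conformally a closed surface with finitely many points removed. A cusp has a neighbourhood of finite area with compact smooth boundary. Capping off the boundary and applying Huber's theorem, we see that the cusp has a neighbourhood biholomorphic to a punctured disc. Thus $\hat\Sigma=\Sigma\cup\mathcal E$ is a Riemann surface in which $\mathcal E$ is closed and discrete.

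\begin{lemma}\label{chain}
Let $x_0,x_1,\ldots\in\Sigma$ satisfy $d(x_i,x_{i+1})=1$ and $d(x_i,x_j)\geq1$ for $i\neq j$. If $U=\bigcup_iB(x_i,1)$ has finite area, then a subsequence of $(x_i)$ converges to a cusp.
\end{lemma}
\pf We claim that $\partial U$ is compact. Otherwise there are points $y_k\in\partial U$ and indices $i_k\to\infty$ with $d(y_k,x_{i_k})=1$ and $d(y_k,x_i)\geq1$ for all $i$. The balls $B(x_i,1/2)$ are disjoint, so their areas tend to zero.

We use the following facts from \cite{BGP}, see also \cite[Chapter 10]{BBI}. A sequence of pointed complete surfaces with a common lower curvature bound subconverges in the Gromov-Hausdorff sense to an Alexandrov space of integer dimension at most two. If the dimension is two, the areas of the balls of a fixed radius about the base points stay away from zero. An unbounded Alexandrov space of dimension one is a line or a half line.

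Hence a subsequence of $(\Sigma,x_{i_k})$ converges to an interval in $\mathbb R$. We may assume that $y_k\to b$ and that $x_{i_k+i}\to a_i$ for every $i\in\mathbb Z$. Then $|a_{i+1}-a_i|=1$ and $a_{i+2}\neq a_i$, so $\{a_i\}=a_0+\mathbb Z$. This contradicts $|b-a_i|\geq1$ for all $i$, and the claim follows.

A subsequence of $(x_i)$ converges to an end. The component of $\Sigma\setminus\partial U$ belonging to this end meets $U$ and is therefore contained in $U$. So the end is a cusp. \qed

\begin{lemma}\label{unbounded}
Let $u$ be a solution of (\ref{scalar}) of finite energy with $D=0$. If $u$ is bounded near each cusp, then its trace is zero.
\end{lemma}
\pf If $u$ is bounded on $\Sigma$, then $u\le C\rho\le CG(2\varepsilon)$ and the trace is zero. We assume that $u$ is unbounded and derive a contradiction.

\step{1}{There is a constant $C$ such that $u(x)\le C(u(y)+1)$ whenever $d(x,y)\le1$.}
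Choose $z$ with $d(x,z)=3$ and put $r=d(z,\cdot)$. On $B(x,2)$ we have $1\le r\le5$ and, by Laplacian comparison, $\Delta r\le c_0$. So for suitable constants $c_1,c_2>0$ independent of $x$, the function $b=c_2e^{-c_1r}$ satisfies $\Delta b\geq1$ there. Since $0\le\Delta u\le1$, the subharmonic function $u$ lies below the superharmonic function $u+c_2-b$. Hence there is a harmonic function $H$ on $B(x,2)$ with $u\le H\le u+c_2$. The Harnack inequality of Cheng and Yau \cite{CY} gives $H(x)\le c_3H(y)$, where $c_3$ depends only on the lower bound for $K$. This proves Step 1.

\step{2}{There is a path $\gamma\colon[0,\infty)\to\{u>2C\}$ with $u(\gamma(t))\to\infty$.}
Let $T>0$ and let $X$ be a component of $\{u>T\}$. Then $X$ has finite area and $(u-T)1_X$ is subharmonic. If this function were bounded, it would be constant by Lemma~\ref{yau}, and so would be $u$. Hence $u$ is unbounded on $X$. We can therefore find components $X_n$ of $\{u>2C+n\}$ with $X_0\supset X_1\supset\cdots$. Choose a point in each $X_n$ and join it to the next one inside $X_n$.

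\step{3}{Proof of the lemma.}
The path $\gamma$ is proper. Put $x_0=\gamma(0)$, and let $x_{i+1}$ be the last point of $\gamma$ in the closed unit ball about $x_i$. Then $d(x_i,x_{i+1})=1$, $d(x_i,x_j)\geq1$ for $i\neq j$, and $u(x_i)\to\infty$. By Step 1 all the balls $B(x_i,1)$ lie in the set $\{u>1\}$, which has finite area. By Lemma~\ref{chain}, $u$ is unbounded near some cusp. This is the required contradiction. \qed

\subsection{The cone $\mathcal C$}

Read as an equation between measures, $Pf=\mu$ depends only on the conformal structure and on the measure $q$. So it makes sense on $\hat\Sigma$. Isolated singularities of bounded solutions are removable. Hence $G$ and $g$ extend to the corresponding objects on $\hat\Sigma$, and formula (\ref{massformula}) shows that $m(G\mu)=\mu(\hat\Sigma)$ also for measures on $\hat\Sigma$. Potentials still refer to measures on $\Sigma$. For a cusp $\xi$ we put $k_\xi=G(\cdot,\xi)$.

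\begin{prop}\label{cone}
The cone $\mathcal C$ consists of the functions $h=\sum_{\xi}\alpha_\xi k_\xi$ with $\alpha_\xi\geq0$ and $\sum\alpha_\xi<\infty$. The mass of $h$ is $\sum\alpha_\xi$.
\end{prop}
\pf Such a sum solves $Ph=0$ on $\Sigma$ and has the stated mass. Choose neighbourhoods $U_\xi$ of the cusps whose total area is finite, and constants $c_\xi$ with $k_\xi\le c_\xi$ outside $U_\xi$. By (P2) on $\hat\Sigma$ we have $\min(k_\xi,c_\xi)=G\mu_\xi$ with $\mu_\xi(\hat\Sigma)\le1$. This function is bounded, so $\mu_\xi$ has no atoms and is a measure on $\Sigma$. Outside $\bigcup U_\xi$ the function $h$ agrees with the potential of $\sum\alpha_\xi\mu_\xi$. Thus $h\in\mathcal C$.

Conversely, let $h\in\mathcal C$. B\^ocher's theorem on positive harmonic functions in a punctured disc gives $Ph=\sum\alpha_\xi\delta_\xi$ on $\hat\Sigma$ with $\alpha_\xi\geq0$. By (P1) on $\hat\Sigma$ we get $h=\sum\alpha_\xi k_\xi+h'$, where $h'\geq0$ is smooth on $\hat\Sigma$ and $Ph'=0$. Then $\sum\alpha_\xi\le m(h)$ and $h'\in\mathcal C$. For small $\delta>0$, Proposition~\ref{exist} provides a solution with $D=0$ and trace $\delta h'$. By (\ref{rep}) it is bounded near each cusp, so $h'=0$ by Lemma~\ref{unbounded}. \qed

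\pf[Proof of Theorem B] The bijection follows from Theorem A and Proposition~\ref{cone}, and the vortex number from Remark~\ref{number}. Let $z$ be a holomorphic coordinate centred at a cusp $\xi$. The mean of $G\mu$ over the circle $|z|=r$ is $(\mu(\{\xi\})+o(1))\frac1{2\pi}\log\frac1r$. Hence (\ref{rep}) gives
\begin{equation}\label{order}
\alpha_\xi=\lim_{r\to0}\frac1{2\pi\log r}\int_0^{2\pi}\log|v(re^{i\theta})|\,d\theta.
\end{equation}
This finishes the proof. \qed

\section{Further directions}\label{further}

\subsection{Metrics of unbounded curvature}

Take a complete conformal metric on $\mathbb R\times S^1$ which is flat for $s\le0$ and is a hyperbolic cusp $\xi$ for $s\geq1$. Let $q$ be supported in $\{s<0\}$. Put $z_n=(n+1,0)$ and $p=\sum_{n\geq1}2^{-n}G(\cdot,z_n)$. As $p$ tends to infinity at $z_n$, there are disjoint small discs $B_n$ about these points on which $p>k_\xi$. We enlarge the metric conformally inside each $B_n$ until $B_n$ has area at least one.

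The new metric is complete, and both ends have infinite area. The Green function and the mass are unchanged. For large $c$ the inequality $k_\xi\le p+\min(k_\xi,c)$ can fail only in $\{s>1\}\setminus\bigcup B_n$, and this set still has finite area. So $k_\xi\in\mathcal C$. By Theorem A this cylinder carries vortices without zeros of every positive energy.

\subsection{Chern-Simons vortices}

For (\ref{cs}) the scalar equation is
\begin{equation}\label{csscalar}
-\Delta u+\phi(u)=4\pi D,\qquad\phi(t)=e^{-t}(1-e^{-t}),
\end{equation}
and a solution is topological if $u\to0$ at infinity. Since $\phi$ is not monotone, the proof of Proposition~\ref{unique} breaks down. Our two solutions have different shapes. In the first the vortices are separated. In the second $|v|$ is very small on a disc containing all of them. The second shape is suggested by the picture of a large Chern-Simons vortex as a circular domain wall \cite{JLW,BoG}.

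\medskip
\pf[Proof of Theorem C (i)] Put $R=N/10\geq54$. We may assume that the points $p_j$ satisfy $|p_j|\le R$. Sub- and supersolutions of (\ref{csscalar}) are defined by replacing $=$ by $\le$ and $\geq$. All those which we use are nonnegative, lie in $L^1$ locally, and are constant outside a compact set.

\step{1}{If a subsolution $\underline u$ lies below a supersolution $\overline u$ which equals $\log2$ outside a compact set, there is a topological solution between them.}
The function $t-\phi(t)$ is increasing on $[0,\infty)$, and $(1-\Delta)^{-1}$ is convolution with a positive integrable kernel. So the map
$$u\mapsto(1-\Delta)^{-1}\big(4\pi D+u-\phi(u)\big)$$
preserves order. Its iterates at $\underline u$ increase to a solution $u\le\overline u$. Outside a compact set $0\le u\le\log2$, and there $\phi(u)\geq u/4$. Hence $(\frac14-\Delta)u$ is bounded above by a finite measure of compact support, and $u$ decays exponentially.

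\step{2}{Supersolutions.}
For $\ell>0$ let $\omega_\ell$ be the radial function which vanishes for $r\geq\ell+1$ and satisfies
$$-\omega_\ell'(r)=\frac2r\min\Big\{1,\frac{(\ell+1)^2-r^2}{2\ell+1}\Big\},\qquad0<r<\ell+1.$$
Then
$$-\Delta\omega_\ell=4\pi\delta_0-\frac4{2\ell+1}1_{\{\ell<r<\ell+1\}},\qquad
2\log_+\frac\ell r\le\omega_\ell\le2\log_+\frac{\ell+1}r.$$
Set $\overline u_\ell=\log2+\sum_j\omega_\ell(\cdot-p_j)$. We have $\phi\geq0$ on $[0,\infty)$, and $\phi(\log2+t)\geq1/5$ for $0\le t\le1/5$. So $\overline u_\ell$ is a supersolution if both $\overline u_\ell-\log2$ and $\Delta\overline u_\ell+4\pi D$ are at most $1/5$ on each of the annuli $\{\ell<|z-p_j|<\ell+1\}$.

This holds for $\ell=10$, because the discs $B(p_j,11)$ are disjoint and both $2\log(11/10)$ and $4/21$ are less than $1/5$. It also holds for all large $\ell$, because the two quantities are at most $2N\log\frac{\ell+1}{\ell-2R}$ and $\frac{4N}{2\ell+1}$.

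\step{3}{A large subsolution.}
On the disc $|z|\le6R$ consider
$$V(z)=\frac{|z|^2}{R^2}+\sum_j\log\frac{16R^2}{|z-p_j|^2}.$$
For $|z|\le2R$ we have $V\geq2N\log(4/3)\geq5R$. For $|z|=6R$ we have $V\le36-2N\log(5/4)<0$. For $2R\le|z|\le6R$ we use that $\mathrm{Re}\,\frac1{1-w}\geq\frac23$ for $|w|\le\frac12$, and find
$$-\partial_rV=\frac2{|z|}\sum_j\mathrm{Re}\,\frac1{1-p_j/z}-\frac{2|z|}{R^2}\geq\frac{2N}{9R}-\frac{12}R\geq2.$$
Define $\underline u=V-1+e^{-V}$ at those points of the disc where $V>0$, and $\underline u=0$ elsewhere. This function is locally $C^{1,1}$ away from $D$. Where $V>0$ we compute
$$\Delta\underline u+4\pi D=e^{-V}\Big(|\nabla V|^2+\frac4{R^2}(e^V-1)\Big).$$
The bracket is at least $4$. For $|z|\geq2R$ this is due to its first term, and for $|z|\le2R$ to its second term. Since $\phi(\underline u)\le e^{-\underline u}\le e^{1-V}\le4e^{-V}$, the function $\underline u$ is a subsolution.

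\step{4}{The two solutions.}
The zero function is a subsolution, so Step 1 gives a topological solution $u\le\overline u_{10}$. For large $\ell$ we have $\overline u_\ell\geq V_+\geq\underline u$ on the disc $|z|\le6R$, so Step 1 also gives a topological solution $u'\geq\underline u$. On the circle $|z|=2R$
$$u\le\log2<5R-1\le u'.$$
Hence the two solutions differ. Our sub- and supersolutions are constant outside one disc, so the proof applies to every flat cylinder in which this disc embeds. \qed

\pf[Proof of Theorem C (ii)] Let $u$ be a topological solution on $\mathbb R\times\mathbb R/L\mathbb Z$ with $D=N\delta_0$. The maximum principle gives $u\geq0$, so $0\le\phi(u)\le1/4$. Below, $C$ denotes constants which depend only on $L$.

Let $a(s)$ be the mean of $u(s,\cdot)$, and put $k=2\pi/L$. The function $\Gamma(s,t)=-\frac1{2\pi}\log|1-e^{-k(|s|+it)}|$ is the Green function of $-\Delta$ on the nonzero Fourier modes. It is integrable, and $|\Gamma|\le Ce^{-k|s|}$ for $|s|\geq1$. A bounded harmonic function whose circle means vanish is zero, so
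$$u-a=4\pi N\Gamma-\Gamma*\phi(u).$$
Therefore $|u-a|\le C$ for $|s|\geq s_0:=1+k^{-1}\log N$. It follows that $0\le a''\le1/4$ for $s\neq0$, and that $a''\le Ce^{-a}$ for $|s|\geq s_0$. On each half line $a$ is convex and tends to zero. Multiplying the last inequality by $|a'|$ and integrating, we get $|a'(\pm s_0)|\le C$. Since $a'$ jumps by $-4\pi N/L$ at $s=0$, we conclude that
$$\frac{4\pi N}L\le C+\frac{s_0}2\le C(1+\log N).$$
This is impossible for large $N$. \qed

\appendix

\section{Potentials and their mass}

The constant function $1$ satisfies $P1\geq0$ and $P1\not\equiv0$. Hence the Dirichlet Green functions of an exhaustion increase to a symmetric Green function $G>0$. The function $g=Gq$ is smooth with $0<g\le1$, and $G(\cdot,y)$ is bounded outside each neighbourhood of $y$. In this appendix a \emph{supersolution} is a locally integrable function $\sigma\geq0$ with $P\sigma\geq0$. We use the following standard facts.

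\begin{description}
\item[(P1)] (Riesz decomposition) Every supersolution can be written as $\sigma=G(P\sigma)+h$ with $h\geq0$ and $Ph=0$. The minimum of two supersolutions is a supersolution.
\item[(P2)] If $f\in L^1_{loc}$ is bounded above by a potential and $Pf\le\nu$ for a measure $\nu\geq0$, then $f\le G\nu$. In particular, a supersolution which lies below a potential is a potential.
\item[(P3)] (Kato's inequality, see \cite[Chapter 6]{Po}) If $f,b\in L^1_{loc}$ and $-\Delta f\le b$, then $-\Delta f_+\le1_{\{f>0\}}b$. The same holds with $P$ in place of $-\Delta$.
\item[(P4)] If $\mu$ is a finite measure, then $G\mu$ is locally integrable.
\end{description}

To deduce (P2) from (P1), apply the latter to $G\mu+G\nu-f$, where $f\le G\mu$. Property (P4) holds by the symmetry of $G$, since $G\chi$ is bounded for $\chi\in C_c(\Sigma)$. None of these facts requires completeness, which enters through the following lemma of Yau \cite{Ya}.

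\begin{lemma}\label{yau}
A nonnegative subharmonic function $f\in L^2(\Sigma)$ is constant. If in addition $Pf\le0$, then $f=0$.
\end{lemma}
\pf By completeness there are Lipschitz functions $\chi_R$ of compact support with $0\le\chi_R\le1$ and $|\nabla\chi_R|\le1/R$, which increase to $1$ as $R\to\infty$. A nonnegative subharmonic function lies in $W^{1,2}_{loc}$. Testing with $\chi_R^2f$ gives $\int\chi_R^2|\nabla f|^2\le4R^{-2}\int f^2$, so $f$ is constant. If $Pf\le0$, the constant is zero because $q\not\equiv0$. \qed

\begin{lemma}\label{mass}
On the cone of supersolutions the mass has the following properties.
\begin{description}
\item[(i)] $m(G\mu)=\mu(\Sigma)$.
\item[(ii)] It is additive, positively homogeneous and monotone, and it commutes with increasing limits.
\item[(iii)] $\int q\sigma\le m(\sigma)$. If $\vol(\Sigma)<\infty$, then $g\equiv1$ and equality holds.
\end{description}
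\end{lemma}
\pf Since $-\Delta g=q(1-g)$, we have
$$\lambda_n:=P(1-e^{-ng})=e^{-ng}\big(nq(1-g)+n^2|\nabla g|^2\big)+q(1-e^{-ng})\geq0.$$
As $1-e^{-ng}\le ng$, (P2) shows that $G\lambda_n=1-e^{-ng}$. For a potential it follows that
$$\int\lambda_nG\mu=\int(1-e^{-ng})\,d\mu$$
increases to $\mu(\Sigma)$. An arbitrary supersolution $\sigma$ is the increasing limit of the potentials $\min(\sigma,jg)$, so $\int\lambda_n\sigma$ increases with $n$ as well. By monotone convergence its limit has properties (i) and (ii). This limit is at least $\mu(\Sigma)$ whenever $G\mu\le\sigma$, and the potentials $\min(\sigma,jg)$ show that it is the supremum of these numbers. Therefore
\begin{equation}\label{massformula}
m(\sigma)=\lim_{n\to\infty}\int\lambda_n\sigma,
\end{equation}
which proves (i) and (ii).

It suffices to check (iii) for potentials, where $\int qG\mu=\int g\,d\mu\le\mu(\Sigma)$. If the area is finite, $1-g$ is a nonnegative $L^2$ solution of $Pf=0$, and it vanishes by Lemma~\ref{yau}. \qed

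\begin{thebibliography}{99}
\bibitem{BB} J.\,M.\,Baptista, I.\,Biswas, \emph{Abelian vortices with singularities}, arXiv:1207.0863.
\bibitem{BG} O.\,Biquard, O.\,Garc\'ia-Prada, \emph{Parabolic vortex equations and instantons of infinite energy}, J. Geom. Phys. 21 (1997).
\bibitem{BoG} S.\,Bolognesi, S.\,B.\,Gudnason, \emph{A note on Chern-Simons solitons: a type III vortex from the wall vortex}, Nucl. Phys. B 805 (2008).
\bibitem{Br} S.\,Bradlow, \emph{Vortices in holomorphic line bundles over closed K\"ahler manifolds}, Comm. Math. Phys. 135 (1990).
\bibitem{BBI} D.\,Burago, Yu.\,Burago, S.\,Ivanov, \emph{A course in metric geometry}, AMS, 2001.
\bibitem{BGP} Yu.\,Burago, M.\,Gromov, G.\,Perelman, \emph{A.\,D.\,Alexandrov spaces with curvature bounded below}, Russian Math. Surveys 47 (1992).
\bibitem{CWW} B.\,Chen, B.-L.\,Wang, R.\,Wang, \emph{$L^2$-moduli spaces of symplectic vortices on Riemann surfaces with cylindrical end metrics}, preprint.
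\bibitem{CHMY} X.\,Chen, S.\,Hastings, J.\,B.\,McLeod, Y.\,Yang, \emph{A nonlinear elliptic equation arising from gauge field theory and cosmology}, Proc. Roy. Soc. London A 446 (1994).
\bibitem{CY} S.\,Y.\,Cheng, S.-T.\,Yau, \emph{Differential equations on Riemannian manifolds and their geometric applications}, Comm. Pure Appl. Math. 28 (1975).
\bibitem{Ch} K.\,Choe, \emph{Uniqueness of the topological multivortex solution in the self-dual Chern-Simons theory}, J. Math. Phys. 46 (2005).
\bibitem{DM} C.\,Dellacherie, P.-A.\,Meyer, \emph{Probabilities and potential C}, North-Holland, 1988.
\bibitem{Du} G.\,Dunne, \emph{Aspects of Chern-Simons theory}, arXiv:hep-th/9902115.
\bibitem{Dy} E.\,B.\,Dynkin, \emph{Diffusions, superdiffusions and partial differential equations}, AMS, 2002.
\bibitem{Fr} U.\,Frauenfelder, \emph{Vortices on the cylinder}, arXiv preprint, July 2005.
\bibitem{GP} O.\,Garc\'ia-Prada, \emph{A direct existence proof for the vortex equations over a compact Riemann surface}, Bull. London Math. Soc. 26 (1994).
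\bibitem{Gr} A.\,Grigor'yan, \emph{Analytic and geometric background of recurrence and non-explosion of the Brownian motion on Riemannian manifolds}, Bull. Amer. Math. Soc. 36 (1999).
\bibitem{HKP} J.\,Hong, Y.\,Kim, P.\,Y.\,Pac, \emph{Multivortex solutions of the abelian Chern-Simons-Higgs theory}, Phys. Rev. Lett. 64 (1990).
\bibitem{HL} G.\,Huang, C.-S.\,Lin, \emph{Uniqueness of topological solutions of self-dual Chern-Simons equation with collapsing vortices}, arXiv:1412.8317.
\bibitem{Hu} A.\,Huber, \emph{On subharmonic functions and differential geometry in the large}, Comment. Math. Helv. 32 (1957).
\bibitem{JLW} R.\,Jackiw, K.\,Lee, E.\,Weinberg, \emph{Self-dual Chern-Simons solitons}, Phys. Rev. D 42 (1990).
\bibitem{JW} R.\,Jackiw, E.\,Weinberg, \emph{Self-dual Chern-Simons vortices}, Phys. Rev. Lett. 64 (1990).
\bibitem{JT} A.\,Jaffe, C.\,Taubes, \emph{Vortices and monopoles}, Birkh\"auser, 1980.
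\bibitem{MV} M.\,Marcus, L.\,V\'eron, \emph{Nonlinear second order elliptic equations involving measures}, De Gruyter, 2014.
\bibitem{NO} \'A.\,Nagy, G.\,Oliveira, \emph{From vortices to instantons on the Euclidean Schwarzschild manifold}, arXiv:1710.11535.
\bibitem{Po} A.\,Ponce, \emph{Elliptic PDEs, measures and capacities}, EMS, 2016.
\bibitem{SY} J.\,Spruck, Y.\,Yang, \emph{Topological solutions in the self-dual Chern-Simons theory: existence and approximation}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 12 (1995).
\bibitem{Ve} S.\,Venugopalan, \emph{Vortices on surfaces with cylindrical ends}, arXiv:1312.1074.
\bibitem{VW} S.\,Venugopalan, C.\,Woodward, \emph{Classification of affine vortices}, arXiv:1301.7052.
\bibitem{Wa} R.\,Wang, \emph{The existence of Chern-Simons vortices}, Comm. Math. Phys. 137 (1991).
\bibitem{Wi} E.\,Witten, \emph{Some exact multipseudoparticle solutions of classical Yang-Mills theory}, Phys. Rev. Lett. 38 (1977).
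\bibitem{Ya} S.-T.\,Yau, \emph{Some function-theoretic properties of complete Riemannian manifold and their applications to geometry}, Indiana Univ. Math. J. 25 (1976).
\end{thebibliography}

\end{document}
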